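\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\bt}{\boldsymbol{t}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Four-bubble nodal solutions via the mountain pass theorem]
{Four-bubble nodal solutions for a slightly subcritical problem via the mountain pass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bartsch, D'Aprile and Pistoia: on a class of symmetric
domains $\Omega\subset\R^N$, $N\ge3$, the problem
$$-\Delta u=|u|^{2^*-2-\e}u\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega$$
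has, for small $\e>0$, a solution made of four aligned bubbles of alternating sign. In
logarithmic coordinates the reduced energy is a function on $\R^8$ to which the classical
mountain pass theorem applies. The same argument works under a weaker hypothesis on the domain.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the almost critical Dirichlet problem
\begin{equation}\label{pb}
\left\{\begin{aligned}
&-\Delta u=|u|^{2^*-2-\e}u &&\hbox{in }\Omega,\\
&u=0 &&\hbox{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
on a bounded domain $\Omega\subset\R^N$, $N\ge3$, with $2^*=\frac{2N}{N-2}$ and $\e>0$ small.

For $\e=0$ solvability depends on the domain: star-shaped domains carry no nontrivial solution
\cite{Po}, while nontrivial topology produces a positive one \cite{BC}. For $\e>0$ solutions
always exist, and one asks how they behave as $\e\to0$. Those of least energy concentrate at a
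critical point of the Robin function \cite{Han,Rey1}. Positive solutions with several peaks were
analyzed in \cite{BLR}, and they do not occur in convex domains \cite{GT}. As for nodal
solutions, every domain admits one with two bubbles of opposite sign \cite{BMP}, and towers of
bubbles were found in \cite{PW,MP2}.

Bartsch, D'Aprile and Pistoia \cite{BDP} constructed a solution with four alternating bubbles
along an axis of symmetry. Other configurations have been obtained in the ball, where the Green's
function is explicit \cite{BDP2,RVW}. Four aligned peaks also appear in \cite{PRV}, for the
four-dimensional Brezis--Nirenberg problem and under an additional symmetry which allows a
minimization. Our aim is a simple proof of the theorem of \cite{BDP}, for which we know of no
earlier argument besides the original one.

Some notation is needed for the statement. Let $G$ be the Dirichlet Green's function of $-\Delta$
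in $\Omega$ and $H$ its regular part:
$$
G(x,y)+H(x,y)=\Gamma(|x-y|),\qquad \Gamma(r)=\frac{r^{2-N}}{(N-2)\sigma_N},
$$
where $\sigma_N$ is the area of the unit sphere. Both $G$ and $H$ are positive and symmetric. With
$e_1=(1,0,\dots,0)$ we put $g(t,s)=G(te_1,se_1)$ and $h(t,s)=H(te_1,se_1)$, and we write
$\partial_1,\partial_2$ for the derivatives in the first and second variable. The hypotheses of
\cite{BDP} are the following.
\begin{itemize}
\item[(A1)] $\Omega$ is a bounded domain of class $\mathcal C^2$ in $\R^N$, $N\ge3$.
\item[(A2)] $T\Omega=\Omega$, where $T(x_1,x')=(x_1,-x')$ for $(x_1,x')\in\R\times\R^{N-1}$.
\item[(A3)] On some connected component $(a,b)$ of $\{t\,|\,te_1\in\Omega\}$ the function
$R(t)=h(t,t)$ is convex, and $(t-s)\,\partial_1g(t,s)<0$ for all $t\ne s$ in $(a,b)$.
\end{itemize}

\begin{theorem}\label{main}
Assume (A1), (A2), (A3). There is $\delta>0$ such that, for every small $\e>0$, problem
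\eqref{pb} has a solution satisfying
$$
u_\e(x)=\alpha_N\sum_{i=1}^4(-1)^{i+1}
\bigg(\frac{\lambda_i^\e\,\e^{\frac1{N-2}}}
{(\lambda_i^\e)^2\e^{\frac2{N-2}}+|x-t_i^\e e_1|^2}\bigg)^{\frac{N-2}2}+o(1)
\quad\hbox{uniformly in }\overline\Omega
$$
as $\e\to0$, where $\alpha_N=(N(N-2))^{(N-2)/4}$, $\delta<\lambda_i^\e<1/\delta$ for all $i$, and
$$
a+\delta<t_1^\e,\qquad t_{i+1}^\e-t_i^\e>\delta\quad(i=1,2,3),\qquad t_4^\e<b-\delta .
$$
\end{theorem}

This is \cite[Theorem 1.1]{BDP}; we have restored the square of $\lambda_i^\e$ in the denominator,
which is missing by a misprint in the arXiv version. Our proof uses (A3) only through one of its
consequences.
\begin{itemize}
\item[(A3$'$)] For some connected component $(a,b)$ of $\{t\,|\,te_1\in\Omega\}$ the function
$$
\varphi(t,s)=\log\frac{\sqrt{h(t,t)\,h(s,s)}}{g(t,s)},\qquad a<t<s<b,
$$
has no critical point at the level $0$.
\end{itemize}
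Indeed, (A3) gives $\partial_1g(t,s)>0>\partial_2g(t,s)$ for $t<s$. At a critical point of
$\varphi$ this would force $R'(t)>0>R'(s)$, against the convexity of $R$. So (A3) implies (A3$'$),
and we shall prove that \emph{Theorem \ref{main} holds with (A3$'$) in place of (A3)}.

As in \cite{BDP}, we start from the standard Lyapunov--Schmidt reduction, which is valid in every
domain and which we quote from the earlier literature. The difficulty is to find a critical point
of the reduced energy. In \cite{BDP} this is done by a max-min over seven-dimensional sets inside
a sublevel set of an auxiliary function. Constrained critical points on the boundary of that set
must then be excluded. Their equations contain an unknown Lagrange multiplier, and the resulting
discussion of five cases, with many subcases, is the longest part of that paper.

Here we use the logarithms of the scales, and of the ratios of consecutive gaps between the points,
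as coordinates. The configuration space becomes all of $\R^8$, so there is no boundary and no
multiplier. Ptolemy's identity shows that along a Palais--Smale sequence only one pair of bubbles,
of equal sign, can have unbounded interaction. Such a pair is ruled out by looking at $\varphi$.

Several ingredients are borrowed. The hyperplane and the curve in Section \ref{sP1} are those of
the linking in \cite{BDP}, with their roles exchanged. The equations for the scales, and the use
of (A3) against a pair of equal sign, have counterparts in Cases 1 and 2 there. The importance of
the sign of $\sqrt{H(x,x)H(y,y)}-G(x,y)$ is known from \cite{BLR,DFM}. For point vortices, linking
was combined with a compactness property of the reduced function in \cite{BP}.

Section 2 recalls the reduction and derives the uniform estimate in Theorem \ref{main}. Section 3
contains the mountain pass argument. The elementary facts about $h$ which it needs are proved in
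Appendix A.

\section{The reduced energy}

Let $\|u\|=\|\nabla u\|_{L^2(\Omega)}$. The solutions of \eqref{pb} are the critical points in
$H^1_0(\Omega)$ of
$$
I_\e(u)=\frac12\|u\|^2-\frac1{2^*-\e}\int_\Omega|u|^{2^*-\e}.
$$
The function $U(x)=\alpha_N(1+|x|^2)^{-(N-2)/2}$ solves $-\Delta U=U^{2^*-1}$ in $\R^N$. Set
$\omega_N=\frac1{2^*}\int_{\R^N}U^{2^*}$ and $c_N=\omega_N\big(\int_{\R^N}U^{2^*-1}\big)^{-2}$.
For $\delta>0$ let $\mathcal O_\delta$ be the set of $(\bL,\bx)\in(0,\infty)^4\times\Omega^4$ with
$$
\delta<\Lambda_i<1/\delta,\qquad \dist(\xi_i,\partial\Omega)>\delta,\qquad
|\xi_i-\xi_j|>\delta\quad(i\ne j).
$$
To such a point we associate
$$
\lambda_i=(c_N\Lambda_i^2)^{\frac1{N-2}},\qquad
U_i(x)=\alpha_N\bigg(\frac{\lambda_i\e^{\frac1{N-2}}}
{\lambda_i^2\e^{\frac2{N-2}}+|x-\xi_i|^2}\bigg)^{\frac{N-2}2},
$$
and $V=\sum_{i=1}^4(-1)^{i+1}PU_i$, where $PU_i\in H^1_0(\Omega)$ solves
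$\Delta PU_i=\Delta U_i$. Let $\mathcal K\subset H^1_0(\Omega)$ be spanned by the derivatives of
the functions $PU_i$ with respect to $\Lambda_i$ and to the coordinates of $\xi_i$.

The following is the reduction of Bartsch, Micheletti and Pistoia \cite{BMP}, written for four
alternating signs; see also \cite{BLR,MP1,DFM}. It involves neither (A2) nor (A3), and it says
nothing about the existence of critical points.

\begin{proposition}\label{red}
Assume (A1) and fix $\delta>0$. There are numbers $r_\e=o(\sqrt\e)$ such that the following holds
for small $\e>0$.
\begin{itemize}
\item[(i)] For each $(\bL,\bx)\in\mathcal O_\delta$ exactly one $\phi\in\mathcal K^\perp$
satisfies $\|\phi\|\le r_\e$ and $\nabla I_\e(V+\phi)\in\mathcal K$.
\item[(ii)] The function $J_\e(\bL,\bx)=I_\e(V+\phi)$ is of class $\mathcal C^1$, and at each of
its critical points $V+\phi$ solves \eqref{pb}.
\item[(iii)] There are constants $C_\e$ such that, as $\e\to0$,
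$$
\frac{J_\e-C_\e}{\omega_N\e}\to
\frac12\sum_{i}\Lambda_i^2H(\xi_i,\xi_i)-\sum_{i<j}(-1)^{i+j}\Lambda_i\Lambda_jG(\xi_i,\xi_j)
-\sum_i\log\Lambda_i
$$
uniformly on $\mathcal O_\delta$, together with the first derivatives.
\end{itemize}
\end{proposition}

We restrict the points to the axis and set $\tilde J_\e(\bL,\bt)=J_\e(\bL,t_1e_1,\dots,t_4e_1)$.

\begin{lemma}\label{axis}
Assume (A1), (A2) and fix $\delta>0$. For each small $\e$ let a critical point of $\tilde J_\e$ be
given. Then the corresponding function $u_\e=V+\phi$ solves \eqref{pb}, and
$u_\e-\sum_i(-1)^{i+1}U_i\to0$ uniformly in $\overline\Omega$.
\end{lemma}

\begin{proof}
The isometry $u\mapsto u\circ T$ preserves $I_\e$, and it carries $V$ and $\mathcal K$ to the
objects associated with the points $T\xi_i$. By uniqueness it does the same to $\phi$. Hence
$J_\e$ is even in $(\xi_1',\dots,\xi_4')$, and its derivatives in these variables vanish when all
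the points lie on the axis. So $u_\e$ is a solution. Since \eqref{pb} is subcritical, elliptic
regularity gives $\phi\in\mathcal C^2(\Omega)\cap\mathcal C(\overline\Omega)$, with $\phi=0$ on
$\partial\Omega$.

Put $L=\e^{-1/2}$, $M=\max|\phi|$, $p=2^*-1$ and $f(u)=|u|^{p-1-\e}u$. We have $U_i\le CL$
everywhere and $U_i\le C/L$ outside $B_{\delta/2}(\xi_i)$. By the maximum principle
$|U_i-PU_i|\le C/L$, so it suffices to show that $M\to0$.

At each point of $\Omega$ there is an $i$ such that $U_j=O(1/L)$ for $j\neq i$, and so
$V=(-1)^{i+1}U_i+O(1/L)$. Moreover $|U_i^{p-\e}-U_i^p|\le C\e L^p\log L=o(L^{p-1})$. Therefore
$\Delta V+f(V)=o(L^{p-1})$ uniformly, and
$$
|\Delta\phi|\le|f(V+\phi)-f(V)|+|\Delta V+f(V)|\le C(L+M)^{p-1}(M+o(1)).
$$
Extend $\phi$ by zero and let $|\phi(x_0)|=M$. The function
$|\phi|+\|\Delta\phi\|_{L^\infty(\Omega)}|x-x_0|^2$ is subharmonic in $\R^N$. The mean value
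inequality on $B_r(x_0)$, with H\"older's and Sobolev's inequalities, gives for all $r>0$
$$
M\le Cr^{-\frac{N-2}2}\|\phi\|+Cr^2(L+M)^{p-1}(M+o(1)).
$$
Choose $r$ so that $Cr^2(L+M)^{p-1}=\frac12$. As $p-1=\frac4{N-2}$, we obtain
$M\le C(L+M)\|\phi\|+o(1)$. Since $L\|\phi\|\to0$, it follows that $M\to0$.
\end{proof}

\section{A mountain pass argument: proof of Theorem \ref{main}}

From now on we assume (A1), (A2), (A3$'$), and we work on
$$
\mathcal M=\{(\bL,\bt)\,|\,\Lambda_1,\dots,\Lambda_4>0,\ a<t_1<t_2<t_3<t_4<b\}.
$$
For $i\ne j$ we write $r_{ij}=|t_i-t_j|$ and
$$
B_i=\Lambda_i^2h(t_i,t_i),\qquad A_{ij}=\Lambda_i\Lambda_j\,g(t_i,t_j),\qquad
E_{ij}=\Lambda_i\Lambda_j\Gamma(r_{ij}).
$$
All these quantities are positive. On the axis, the limit in Proposition \ref{red}(iii) is
$$
\Psi=\frac12\sum_{i}B_i+A_{12}+A_{23}+A_{34}+A_{14}-A_{13}-A_{24}-\sum_i\log\Lambda_i .
$$
Set $t_0=a$, $t_5=b$ and
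\begin{equation}\label{coord}
z_i=\log\Lambda_i,\qquad z_{4+i}=\log\frac{t_{i+1}-t_i}{t_i-t_{i-1}},\qquad i=1,2,3,4.
\end{equation}
Five positive gaps with sum $b-a$ are determined by their four consecutive ratios, and these
ratios are arbitrary. Thus \eqref{coord} is a diffeomorphism, by which we identify $\mathcal M$
with $\R^8$. In this section $\nabla$ is the gradient with respect to $z$. We shall establish two
properties.
\begin{itemize}
\item[(P1)] $\Psi$ is bounded below on the hyperplane $\Sigma=\{z_2=z_3\}$, and unbounded below on
each side of it.
\item[(P2)] Every sequence in $\R^8$ along which $\Psi$ is bounded and $|\nabla\Psi|\le1$ has a
convergent subsequence.
\end{itemize}

\subsection{Proof of Theorem \ref{main} from (P1) and (P2)}
We use the mountain pass theorem in the following form (\cite{AR}, \cite[Theorem 2.9]{W}). Let
$F\in\mathcal C^1(\R^8)$ and $c=\inf_\gamma\max_\gamma F$, where $\gamma$ runs over the paths
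joining two points $z^-$ and $z^+$. If $c>\max\{F(z^-),F(z^+)\}$, then there is a sequence along
which $F\to c$ and $\nabla F\to0$.

Let $m_0=\inf_\Sigma\Psi$. By (P1) there are points $z^\pm$ on opposite sides of $\Sigma$ with
$\Psi(z^\pm)<m_0-1$. Let $m_1$ be the maximum of $\Psi$ on the segment between them. By (P2) the
set
$$
K=\{z\,|\,m_0-2\le\Psi(z)\le m_1+2,\ |\nabla\Psi(z)|\le1\}
$$
is compact. Take $\chi\in\mathcal C_c^\infty(\R^8)$ equal to $1$ near $K$, and then $\delta>0$ so
small that the configurations in the support of $\chi$ belong to $\mathcal O_\delta$. Define
$$
F_\e=(1-\chi)\Psi+\chi\,\frac{\tilde J_\e-C_\e}{\omega_N\e}\in\mathcal C^1(\R^8).
$$
For small $\e$, Proposition \ref{red}(iii) gives
$|F_\e-\Psi|+|\nabla F_\e-\nabla\Psi|\le\frac12$ on $\R^8$. Every path from $z^-$ to $z^+$ meets
$\Sigma$, so the mountain pass level $c$ of $F_\e$ satisfies
$$
F_\e(z^\pm)<m_0-\tfrac12\le c\le m_1+\tfrac12 .
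$$
The sequence provided by the mountain pass theorem eventually lies in $K$. Hence $F_\e$ has a
critical point in $K$, and this is a critical point of $\tilde J_\e$. Lemma \ref{axis} gives the
solution and its expansion. The bounds on $\lambda_i^\e$ and $t_i^\e$ hold, after decreasing
$\delta$, because $K$ is a compact subset of $\mathcal M$ independent of $\e$. \qed

\subsection{Proof of (P1)}\label{sP1}
Substituting $g(t_i,t_j)=\Gamma(r_{ij})-h(t_i,t_j)$ we find
$$
\begin{aligned}
\Psi={}&\frac12\sum_{i,j}(-1)^{i+j}\Lambda_i\Lambda_jh(t_i,t_j)+(E_{12}-E_{13})+(E_{34}-E_{24})\\
&+\big(E_{14}-\log(\Lambda_1\Lambda_4)\big)+\big(E_{23}-\log(\Lambda_2\Lambda_3)\big).
\end{aligned}
$$
The sum is nonnegative by Lemma \ref{green}(i). On $\Sigma$ the next two terms are nonnegative as
well, because $\Lambda_2=\Lambda_3$, $r_{12}<r_{13}$ and $r_{34}<r_{24}$. Each of the last two
terms is at least $\min_{x>0}\big(\Gamma(b-a)\,x-\log x\big)$. So $\Psi$ is bounded below on
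$\Sigma$.

Now fix $t_1<\dots<t_4$ so close to the midpoint of $(a,b)$ that
$2g(t_i,t_j)>h(t_i,t_i)+h(t_j,t_j)$ for $i\ne j$. Along the curve
$\bL=(\mu,\mu^{-1},\mu,\mu^{-1})$ we have $\Psi=c_0-c_1\mu^2-c_2\mu^{-2}$ with $c_1,c_2>0$. This
tends to $-\infty$ both as $\mu\to0$ and as $\mu\to\infty$, and the two ends of the curve lie on
opposite sides of $\Sigma$. \qed

\subsection{Proof of (P2)}
Consider a sequence along which $\Psi$ is bounded and $|\nabla\Psi|\le1$. We omit its index and
pass to subsequences freely. We write $X\asymp Y$ if $X/Y$ stays between two positive constants,
and we set $d(t)=\min\{t-a,b-t\}$. By Lemma \ref{green}(i),
\begin{equation}\label{AE}
A_{ij}\le E_{ij}\le A_{ij}+\sqrt{B_iB_j}.
\end{equation}

\medskip
{\bf Step 1: Only one pair can interact strongly.}
The inequalities $|\partial\Psi/\partial z_i|\le1$, $i=1,2,3,4$, read
\begin{equation}\label{scales}
\begin{aligned}
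A_{13}&\le B_i+A_{i2}+A_{i4}\le A_{13}+2, &\quad& i=1,3,\\
A_{24}&\le B_j+A_{1j}+A_{3j}\le A_{24}+2, && j=2,4.
\end{aligned}
\end{equation}
For $i$ odd and $j$ even, \eqref{AE} and the Cauchy--Schwarz inequality now give
$$
E_{ij}^2\le(A_{ij}+B_i)(A_{ij}+B_j)\le(A_{13}+2)(A_{24}+2).
$$
Four ordered points on a line satisfy Ptolemy's identity
$$r_{13}r_{24}=r_{12}r_{34}+r_{14}r_{23},$$
so one of the two products on the right is at most $\frac12r_{13}r_{24}$. Consequently
$$
2A_{13}A_{24}\le2^{N-2}E_{13}E_{24}\le\max\{E_{12}E_{34},\,E_{14}E_{23}\}\le(A_{13}+2)(A_{24}+2).
$$
Since $(7/5)^2<2$, one of $A_{13}$, $A_{24}$ is at most $5$. Call the other one $S=A_{kl}$; we may
assume that $(k,l)\in\{(1,3),(2,4)\}$ is fixed along the sequence. Going back to \eqref{scales} we
obtain
\begin{equation}\label{pair}
B_k=S+O(1),\quad B_l=S+O(1),\quad\hbox{all the other $B_i$ and $A_{ij}$ are bounded.}
\end{equation}

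\medskip
{\bf Step 2: $S$ is bounded.}
Suppose that $S\to\infty$, and write $t=t_k$, $s=t_l$. By \eqref{pair},
\begin{equation}\label{level}
\varphi(t,s)=\log\big(\sqrt{B_kB_l}/A_{kl}\big)\to0 .
\end{equation}
By \eqref{AE} and \eqref{pair}, $E_{kl}\asymp S$, while $E_{ij}=O(\sqrt S)$ for all other pairs.
In particular $E_{kl}\asymp\sqrt{B_kB_l}$, which by Lemma \ref{green}(ii) means
$(s-t)^2\asymp d(t)d(s)$. Since $|d(t)-d(s)|\le s-t$, it follows that
\begin{equation}\label{comp}
d(t)\asymp d(s)\asymp s-t .
\end{equation}

We now move $t$ together with the points close to it. Let
$$
\rho=\min\{d(t),d(s),s-t\},\qquad v(\tau)=\max\{\rho-|\tau-t|,0\},\qquad
D=\sum_{i=1}^4v(t_i)\frac{\partial}{\partial t_i}.
$$
The function $v$ is $1$-Lipschitz and vanishes at $a$, $s$ and $b$. Hence
$|D\log(t_j-t_i)|\le1$ for $0\le i<j\le5$. In the coordinates \eqref{coord} the vector $D$
therefore has length at most $4$, so $|D\Psi|\le4$. Moreover $0\le v\le d$, so that
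$|Dh(t_i,t_j)|\le Ch(t_i,t_j)$ for all $i,j$ by Lemma \ref{green}(ii). As $g=\Gamma-h$ and
$0<h<\Gamma$, we get
$$
|DB_i|\le CB_i,\qquad |DA_{ij}|\le CE_{ij},\qquad DB_l=0 .
$$
Thus all the terms of $D\Psi$ other than $\frac12DB_k-DA_{kl}$ are $O(\sqrt S)$, and so is this
difference. Using $B_k=S+O(1)$ we conclude that
$$
\rho\,\partial_1\varphi(t,s)=\frac{DB_k}{2B_k}-\frac{DA_{kl}}{A_{kl}}
=\frac{\frac12DB_k-DA_{kl}+O(1)}{S}\to0 .
$$
Centering $v$ at $s$ gives in the same way $\rho\,\partial_2\varphi(t,s)\to0$. By \eqref{comp},
\begin{equation}\label{crit}
(s-t)\big(|\partial_1\varphi(t,s)|+|\partial_2\varphi(t,s)|\big)\to0 .
\end{equation}

If $s-t\not\to0$, then by \eqref{level}--\eqref{crit} a subsequence of $(t,s)$ converges to a
critical point of $\varphi$ at the level $0$, which (A3$'$) excludes. So $s-t\to0$, and by
\eqref{comp} we may assume that $t$ and $s$ tend to the same endpoint. Reversing the axis if
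necessary, which preserves \eqref{comp} and \eqref{crit}, we take this endpoint to be $a$. Then
$\partial_1h(t,t)<0$ and $\partial_1h(t,s)<0$ by Lemma \ref{green}(iii), and therefore
$$
\partial_1\varphi(t,s)=\frac{\partial_1h(t,t)}{h(t,t)}+\frac{\partial_1h(t,s)}{g(t,s)}
-\frac{N-2}{s-t}\cdot\frac{\Gamma(s-t)}{g(t,s)}<-\frac{N-2}{s-t}.
$$
This contradicts \eqref{crit}.

\medskip
{\bf Step 3: Conclusion.}
By Step 2, \eqref{pair} and \eqref{AE}, all the $B_i$, $A_{ij}$ and $E_{ij}$ are bounded. As
$\Psi$ is bounded, so is $\sum_i\log\Lambda_i$. Since $h(t,t)$ has a positive lower bound, the
$\Lambda_i$ are bounded above, hence also away from zero. It follows that $h(t_i,t_i)$ and
$\Gamma(r_{ij})$ are bounded. So the points $t_i$ stay away from $a$, from $b$ and from one
another, and the sequence lies in a compact subset of $\mathcal M$. \qed

\appendix

\section{Some estimates for the regular part}

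The facts below are classical, and the comparison with a reflected pole can be found in
\cite{Rey2} and \cite[Appendix A]{BDP}. We need them only on the axis, where the proofs are short.

\begin{lemma}\label{green}
Assume (A1), (A2), let $(a,b)$ be a connected component of $\{t\,|\,te_1\in\Omega\}$, and let
$d(t)=\min\{t-a,b-t\}$.
\begin{itemize}
\item[(i)] For all $t_1,\dots,t_n\in(a,b)$ the matrix $(h(t_i,t_j))$ is positive semidefinite. In
particular $h(t,s)^2\le h(t,t)h(s,s)$.
\item[(ii)] $h(t,t)\asymp d(t)^{2-N}$ and $d(t)\,|\partial_1h(t,s)|\le Ch(t,s)$ for $t,s\in(a,b)$.
\item[(iii)] If $t,s\to a$ with $d(t)\asymp d(s)$, then eventually $\partial_1h(t,s)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f\in\mathcal C_c^\infty(\Omega)$. By Dirichlet's principle, $\iint G(x,y)f(x)f(y)$ and
$\iint\Gamma(|x-y|)f(x)f(y)$ are the suprema of $\int(2fu-|\nabla u|^2)$ over
$u\in\mathcal C_c^\infty(\Omega)$ and over $u\in\mathcal C_c^\infty(\R^N)$, respectively. Hence
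$\iint H(x,y)f(x)f(y)\ge0$. Letting $f$ tend to a linear combination of Dirac masses proves (i).

Next translate so that $a=0$. The inner unit normal at $0\in\partial\Omega$ is fixed by $T$, so it
equals $e_1$. Thus $-se_1\notin\overline\Omega$ for small $s>0$, and $|y_1|\le C|y|^2$ on
$\partial\Omega$ by (A1). Hence
$$
|y\pm se_1|^2=(1+O(s))(|y|^2+s^2)\qquad\hbox{uniformly for }y\in\partial\Omega .
$$
For small $s$ this shows that $\dist(se_1,\partial\Omega)\ge s/2$, and that
\begin{equation}\label{refl}
\big|H(x,se_1)-\Gamma(|x+se_1|)\big|\le Cs\,\Gamma(|x+se_1|)
\end{equation}
for $x\in\partial\Omega$, where $H(x,se_1)=\Gamma(|x-se_1|)$. By the maximum principle
\eqref{refl} holds for all $x\in\Omega$. In particular $h(s,s)=(1+O(s))\Gamma(2s)$.

The same reasoning applies at $b$. By continuity, $h(t,t)\asymp d(t)^{2-N}$ and
$\dist(te_1,\partial\Omega)\asymp d(t)$ on all of $(a,b)$. Every positive harmonic function $w$ in
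$\Omega$ satisfies $\dist(x,\partial\Omega)|\nabla w(x)|\le Nw(x)$. Taking $w=H(\cdot,se_1)$
completes the proof of (ii).

Finally let $t\asymp s\to0$. By \eqref{refl} the harmonic function $H(x,se_1)-\Gamma(|x+se_1|)$ is
$O(s^{3-N})$ on $B_{t/2}(te_1)\subset\Omega$, so its gradient at the center is $O(s^{2-N})$.
Therefore
$$
\partial_1h(t,s)=-\frac1{\sigma_N(t+s)^{N-1}}+O(s^{2-N}),
$$
which is eventually negative.
\end{proof}

\end{document}
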